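\documentclass[12pt]{article}
\usepackage{amssymb, amscd, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\newenvironment{pf}[1][Proof]{\par\noindent{\sl #1:} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\textbf{Space Curves of Expected Gonality:\\ a Short Proof of a Theorem of Farkas}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The gonality $\gon(C)$ of a smooth irreducible complex projective curve $C$ is the least degree of a nonconstant map $C\to\PP^1$. In genus $g$ it is at most $[(g+3)/2]$, by the existence theorem of Brill--Noether theory (cf.\ [ACGH, Ch.~V]), and each condition $\gon(C)\leq k$ is closed in families. The gonality therefore stratifies the moduli space $\MM_g$, and one may ask where the Brill--Noether locus $\MM^r_{g,d}$ of curves with a $\mathfrak g^r_d$ lies in this stratification.

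For $r=3$ there is a natural guess. A space curve of degree $d$ should have $4$-secant lines but no $5$-secant lines, and projecting from a $4$-secant line gives a map of degree $d-4$. Following Farkas, we call $\min(d-4,[(g+3)/2])$ the {\sl expected gonality}. Let $\Hilb_{d,g,3}$ be the Hilbert scheme of curves of degree $d$ and genus $g$ in $\PP^3$. A component is {\sl regular} if its general member is a smooth irreducible curve $C$ with $H^1(C,N_{C/\PP^3})=0$. The main theorem of [Fa] reads as follows.

\begin{thm}[Farkas]
Suppose that $g\geq15$ is odd, $d\geq14$ is even, $d^2>8g$, $4d<3g+12$, the number $d^2-8g+8$ is not a square, and $d\leq18$ or $g<4d-31$. For each
$$(d',g')\in\{(d,g),\ (d+1,g+1),\ (d+1,g+2),\ (d+2,g+3)\},$$
the scheme $\Hilb_{d',g',3}$ has a regular component whose general member has gonality $\min(d'-4,[(g'+3)/2])$.
\end{thm}

We give a short proof of a stronger statement, which has a single hypothesis.

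\begin{thm}
Let $d$ and $g$ be integers with $0\leq g\leq 4d-33$. Then $\Hilb_{d,g,3}$ has a regular component whose general member has gonality $\min(d-4,[(g+3)/2])$.
\end{thm}

To see that this contains Theorem 1, take $(d,g)$ as in that theorem. If $14\leq d\leq18$, then $8g<d^2=32d-256+(d-16)^2\leq32d-252$. Hence $g<4d-31$ in every case, and since both sides are odd, $g\leq4d-33$. All four pairs satisfy $g'-g\leq4(d'-d)$, so Theorem 2 applies to each of them.

\medskip
The proof in [Fa], which is the only earlier proof of Theorem 1 known to us, starts from a curve on a quartic surface of Picard number $2$. The parity and non-square hypotheses ensure that this surface has no smooth rational or elliptic curves. The gonality is then found through the Clifford index, results of Donagi--Morrison and Ciliberto--Pareschi, and a case-by-case minimization in two variables. The other three pairs $(d',g')$ are reached by attaching lines and conics. That step requires admissible coverings, smoothing theorems, higher order very ampleness and the theory of excess linear series.

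We keep Farkas's starting point, but allow rational and elliptic curves on the quartic. One identity in the Picard lattice, formula (1) below, shows that they do no harm and also replaces the minimization. All pairs $(d,g)$ are then treated at once, with no degeneration and no Clifford index. Beyond the general theory of curves and surfaces we quote only two results: Mori's existence theorem for curves on quartics and Cayley's formula for $4$-secant lines.

The individual steps have precedents. Prop.~3.1 is due to Lazarsfeld [Laz] and Donagi--Morrison [DMo], and Prop.~2.2 is a case of a result of Knutsen [Kn, Prop.~1.3]; we include short proofs of both. The closest later work is that of Hartshorne and Schlesinger [HS] on the gonality of general ACM curves. They combine Lazarsfeld's bundle with the bilinear form underlying (1), and they use Cayley's formula for the upper bound, as we do. Decompositions of a curve class on a $K3$ surface of Picard number $2$ are also central to the work of Auel, Haburcak and Knutsen [AHK] on maximal Brill--Noether loci.

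\section{Linear systems on quartic surfaces in $\PP^3$}

By a {\sl Mori pair} $(S,C)$ we mean a smooth quartic surface $S\subseteq\PP^3$, with plane section $H$, and a smooth irreducible curve $C\subseteq S$ such that $\Pic(S)=\mathbb ZH\oplus\mathbb ZC$. We write $d$ and $g$ for the degree and genus of $C$. Mori's theorem ([Mo]; in this form, [Kn, Thm.~1.1]) states:

\medskip
\noindent{\sl If $d>0$, $0\leq g<d^2/8$ and $(d,g)\neq(5,3)$, then there is a Mori pair of degree $d$ and genus $g$.}
\medskip

Fix a Mori pair. The surface $S$ is a $K3$ surface, so $C^2=2g-2$, and $\Gamma^2\geq-2$ for every irreducible curve $\Gamma\subseteq S$. Put $\deg D=D\cdot H$ and
$$\Delta=d^2-8(g-1).$$
For $D\sim mH+nC$ and $D'\sim m'H+n'C$, expanding both sides gives
\begin{equation}
4\,D\cdot D'=(\deg D)(\deg D')-nn'\Delta .
\end{equation}
In terms of $\Delta$, the hypothesis of Theorem 2 becomes
\begin{equation}
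g\leq4d-33\quad\Longleftrightarrow\quad\Delta\geq(d-16)^2+16 .
\end{equation}

\begin{prop}
Assume $\Delta>9$. If $C\sim D_1+D_2$ with $h^0(S,D_i)\geq2$ for $i=1,2$, then $D_1\cdot D_2\geq d-4$.
\end{prop}

\begin{pf}
Let $M\sim mH+nC$ be the moving part of $|D_i|$, so that $M^2\geq0$ and $0<\deg M\leq\deg D_i$. If $n=0$, then $\deg M$ is divisible by $4$. If $n\neq0$, then (1) gives $(\deg M)^2=4M^2+n^2\Delta>9$. In both cases $\deg D_i\geq4$. Hence $x=\deg D_1$ satisfies $4\leq x\leq d-4$.

The coefficients of $C$ in $D_1$ and $D_2$ are $l$ and $1-l$ for some integer $l$. By (1),
$$4\,D_1\cdot D_2=x(d-x)+l(l-1)\Delta\geq x(d-x)\geq4(d-4),$$
as required.
\end{pf}

\begin{prop}
If $g\leq4d-33$, then $H^0(S,C-4H)=0$.
\end{prop}

\begin{pf}
An effective divisor in the class $C-4H$ would have an irreducible component $\Gamma\sim mH+nC$ with $n\neq0$ and $0<\deg\Gamma\leq d-16$. By (1),
$$n^2\Delta=(\deg\Gamma)^2-4\Gamma^2\leq(d-16)^2+8,$$
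which contradicts (2).
\end{pf}

\section{Brill--Noether special pencils on curves on $K3$ surfaces}

A pencil of small degree on a curve in a $K3$ surface produces a decomposition of the kind considered in Prop.~2.1. The argument uses the vector bundle introduced in [Laz]; compare [DMo, Lemma 4.4].

\begin{prop}[Lazarsfeld, Donagi--Morrison]
Let $C$ be a smooth irreducible curve of genus $g$ on a $K3$ surface $S$, and let $f:C\to\PP^1$ have degree $k\geq1$, where $2k\leq g+1$. Then $C\sim D_1+D_2$ with $h^0(S,D_i)\geq2$ for $i=1,2$ and $D_1\cdot D_2\leq k$.
\end{prop}

\begin{pf}
Let $s,t$ be the sections of $A=f^*\OO_{\PP^1}(1)$ which define $f$. They generate $A$, so we have an exact sequence on $S$
$$0\longrightarrow F\longrightarrow\OO_S^{\oplus2}\xrightarrow{\ (s,t)\ }A\longrightarrow0 .$$
Since $A$ is a line bundle of degree $k$ on the divisor $C$, the kernel $F$ is locally free of rank $2$, with $\det F=\OO_S(-C)$ and $c_2(F)=k$. Serre duality and Riemann--Roch give
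$$2h^0(F^\vee\otimes F)\geq\chi(F^\vee\otimes F)=8+C^2-4k=2g+6-4k\geq4 .$$
Thus $F$ has a non-scalar endomorphism. Subtracting one of its eigenvalues at some point of $S$, we get an endomorphism $\varphi\neq0$ whose determinant vanishes at that point. The determinant is constant, so $\varphi$ has generic rank $1$.

The kernel of $\varphi$ is reflexive of rank $1$, hence is a line bundle $\OO_S(-D_1)$. The image is torsion free of rank $1$, hence has the form $\mathcal I_Z(-D_2)$ with $Z$ finite. Comparing Chern classes, we find
$$C\sim D_1+D_2,\qquad k=D_1\cdot D_2+\mathrm{length}(Z)\geq D_1\cdot D_2 .$$

It remains to bound $h^0(S,D_i)$. Both line bundles $\OO_S(-D_i)$ have a nonzero map to $F$: for $i=2$, the inclusion $\mathcal I_Z(-D_2)\subseteq F$ extends across $Z$ because $F$ is locally free. By the definition of $F$, such a map is a nonzero pair $(u,v)$ of sections of $\OO_S(D_i)$ with $us+vt=0$ on $C$. If $u$ and $v$ are linearly independent, we are done. Otherwise $(u,v)=(aw,bw)$ for a section $w\neq0$ and constants $(a,b)\neq(0,0)$. As $as+bt\neq0$, the section $w$ vanishes on $C$, and then $h^0(S,D_i)\geq h^0(S,C)\geq g+1\geq2$.
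\end{pf}

\section{The gonality of curves in $\PP^3$}

The two preceding sections give the lower bound.

\begin{thm}
If $(S,C)$ is a Mori pair with $\Delta>9$, then
$$\gon(C)\geq\min(d-4,[(g+3)/2]).$$
\end{thm}

\begin{pf}
If $k=\gon(C)$ is less than $[(g+3)/2]$, then $2k\leq g+1$. Props.~3.1 and 2.1 now give $k\geq D_1\cdot D_2\geq d-4$.
\end{pf}

\noindent\textbf{Remark:} The same proof works on a $K3$ surface of degree $h=2r-2$ in $\PP^r$ with Picard group $\mathbb ZH\oplus\mathbb ZC$. One replaces $4$ by $h$ in (1) and puts $\Delta=d^2-2h(g-1)$. If $\Delta>(h-1)^2$, the result is $\gon(C)\geq\min(d-2r+2,[(g+3)/2])$.

\medskip
We turn to regularity. As in [Fa, Prop.~4.1], we reduce it to the vanishing of $H^1(\OO_C(4))$. This reduction is usually drawn from the infinitesimal Noether--Lefschetz theorem of [GH] (see also [KO, \S2]). On a quartic it can be done directly, by comparing $C$ with a plane section.

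\begin{prop}
If $(S,C)$ is a Mori pair with $g\leq4d-33$, then $H^1(C,N_{C/\PP^3})=0$.
\end{prop}

\begin{pf}
Use a nonzero holomorphic $2$-form to identify $\Omega^1_S$ with $T_S\subseteq T_{\PP^3}|_S$. For a smooth irreducible curve $B\subseteq S$, the surjections $\Omega^1_S|_B\to K_B$ and $T_S|_B\to N_{B/S}$ then have the same kernel $T_B$. This identifies $K_B$ with $N_{B/S}\subseteq N_{B/\PP^3}$ and gives a commutative square
$$\begin{CD}
H^1(S,\Omega^1_S) @>{j}>> H^1(S,T_{\PP^3}|_S)\\
@VVV @VVV\\
\mathbb C=H^1(B,K_B) @>{j_B}>> H^1(B,N_{B/\PP^3}).
\end{CD}$$
The left arrow is restriction of forms, so it sends $c_1(D)$ to $D\cdot B$.

Since $H^1(\OO_S(1))=0$, the Euler sequence embeds $H^1(T_{\PP^3}|_S)$ in $H^2(\OO_S)=\mathbb C$. Hence $j(c_1(\alpha))=0$ for some nonzero $\alpha\in\mathbb CH\oplus\mathbb CC$. The square shows that
$$j_B(\alpha\cdot B)=0\quad\mbox{for every }B .$$
When $B$ is a smooth plane section, $N_{B/S}$ is a direct summand of $N_{B/\PP^3}=\OO_B(1)\oplus\OO_B(4)$, so $j_B$ is injective and $\alpha\cdot H=0$. The intersection matrix of $H$ and $C$ has determinant $-\Delta\neq0$, so $\alpha\cdot C\neq0$. Taking $B=C$, we conclude that $j_C=0$.

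The sequence $0\to N_{C/S}\to N_{C/\PP^3}\to\OO_C(4)\to0$ now shows that $H^1(N_{C/\PP^3})$ injects into $H^1(\OO_C(4))$. Since $H^1(\OO_S(4))=0$, the latter injects into $H^2(S,4H-C)=H^0(S,C-4H)^\vee$, which is zero by Prop.~2.2.
\end{pf}

The upper bound is needed for a general deformation of $C$, which may not lie on a quartic. We obtain it from Cayley's formula ([ACGH, Ch.~VIII, \S4], [LB]), in the following form:

\medskip
\noindent{\sl Let $X\subseteq\PP^3$ be a smooth irreducible nonplanar curve of degree $d$ and genus $g$. If the virtual number of $4$-secant lines
$$q=\frac{(d-2)(d-3)^2(d-4)}{12}-\frac{g(d^2-7d+13-g)}{2}$$
is nonzero, then some line meets $X$ in a scheme of length at least $4$.}
\medskip

It is deduced from this in [HS] that $\gon(X)\leq d-4$ whenever $X$ is nonplanar and $d\geq10$. In our range a short computation suffices.

\begin{prop}
Every smooth irreducible curve $X\subseteq\PP^3$ of degree $d$ and genus $g\leq4d-33$ satisfies $\gon(X)\leq d-4$.
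\end{prop}

\begin{pf}
Put $e=(d-2)(d-4)$. The hypothesis gives $d\geq9$ and $e-5g\geq(d-13)^2+4>0$. In particular $g<(d-1)(d-2)/2$, so $X$ is not planar. Moreover
$$12q=e(e+1)-6g(e-d+5-g)=(e-g)(e-5g)+g^2+e+6g(d-5)>0 .$$
So some line meets $X$ in length at least $4$. Projection from this line is a nonconstant map $X\to\PP^1$ of degree at most $d-4$.
\end{pf}

\begin{pf}[Proof of Theorem 2]
We have $d\geq9$, and (2) gives $\Delta\geq16$, so that $d^2-8g=\Delta-8>0$. Mori's theorem therefore provides a Mori pair $(S,C)$ of degree $d$ and genus $g$. By Prop.~4.1 and Theorem 3,
$$H^1(C,N_{C/\PP^3})=0\qquad\mbox{and}\qquad\gon(C)\geq\min(d-4,[(g+3)/2]).$$
Smooth irreducible curves with these two properties form an open subset of $\Hilb_{d,g,3}$. Hence the component through $[C]$ is regular, and its general member $X$ has at least the expected gonality. On the other hand, $\gon(X)\leq d-4$ by Prop.~4.2, and $\gon(X)\leq[(g+3)/2]$ holds for every curve of genus $g$. This proves Theorem 2, and with it Theorem 1.
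\end{pf}

\noindent\textbf{Remark:} For $d>16$, curves on smooth quartics cannot give more. If $g\geq4d-32$, the class $C-4H$ has positive degree and square $2(g-4d+31)\geq-2$, so it is effective. Then $H^1(N_{C/\PP^3})$ has the nonzero quotient $H^1(\OO_C(4))\cong H^0(S,C-4H)^\vee$.

\section{The Brill--Noether divisors on $\MM_{23}$}

In [Fa, \S5] the bound $\kappa(\MM_{23})\geq2$ is deduced from the existence of a smooth curve lying on exactly two of the divisors $\MM^1_{23,12}$, $\MM^2_{23,17}$ and $\MM^3_{23,20}$. (The space $\MM_{23}$ has since been shown to be of general type [FJP].) Theorem 3 already supplies such a curve. A Mori pair $(S,C)$ with $(d,g)=(18,23)$ has $\Delta=148$, so $\gon(C)\geq13$ and $C$ has no $\mathfrak g^1_{12}$. Its plane sections form a $\mathfrak g^3_{18}$, from which we get a $\mathfrak g^2_{17}$ by subtracting a point and a $\mathfrak g^3_{20}$ by adding two.

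\end{document}
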